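\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A sharp reverse isoperimetric inequality\\ for wide convex bodies on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension, among spherical convex bodies of width at least $\pi/2$, the right-angled simplex and no other body has the largest ratio of surface area to volume. This property is stable, with a constant independent of the dimension. We derive it from a sharp reverse isoperimetric inequality for Gaussian measure, and we obtain a dual inequality for bodies of diameter at most $\pi/2$.
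\end{abstract}

\section*{Introduction}

The isoperimetric inequality on the unit sphere $\Sp^n$ bounds the volume $V(K)$ of a convex body $K$ from above in terms of its surface area $A(K)$. A bound from below requires a hypothesis that keeps the body from collapsing. One such hypothesis is $\lambda$-convexity: all normal curvatures of $\partial K$ are at least $\lambda>0$ in the barrier sense. Borisenko and Drach~\cite{BD} solved the resulting problem on $\Sp^2$. Three-dimensional space forms were treated in~\cite{DT1,DST}, and Drach and Tatarko have recently settled the general case.

\begin{theorem}[\cite{DT2}]
In a model space of constant curvature and of any dimension, the $\lambda$-convex lens has the least volume among $\lambda$-convex bodies of a given surface area.
\end{theorem}

Reverse isoperimetric inequalities in $\R^n$ are also known under an upper curvature bound~\cite{CDT} and modulo affine maps~\cite{Ba1}.

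The most direct way to forbid collapse is to bound the \emph{width} from below, with no condition on curvature. In $\R^n$ this problem reduces to the inradius $r$. Indeed, $A\leqslant nV/r$, Steinhagen's theorem~\cite{St} estimates $r$ through the width, and the regular simplex gives equality in both steps. On a sphere the volume of a circumscribed polytope is no longer determined by its area and inradius, and this reduction is not sharp (see Remark~\ref{allwidths}).

The distinguished value of the width on a sphere is $\pi/2$: a body has width at least $\pi/2$ exactly when it contains its polar body. On $\Sp^2$ the least area in this class is attained by the triangle with three right angles, by the work of Bezdek and Blekherman~\cite{BB}; see also~\cite{Le}. In higher dimensions the extremal role of the right-angled simplex was suggested by Bezdek~\cite{Be} in connection with the Blaschke--Lebesgue problem, for which exponential estimates are given in~\cite{HPS}. These works concern the volume alone.

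Here we solve the reverse isoperimetric problem for this class in all dimensions, in the sense that we find the largest value of $A/V$, the equality case, and a stability estimate. For other values of the width we do not find the exact constant.

\section{Preliminaries and the main result}

Let $n\geqslant2$, and let $\omega_k$ be the $k$-dimensional measure of $\Sp^k$. By a \emph{convex body} $K\subset\Sp^n$ we mean the intersection of $\Sp^n$ with a closed convex cone $\widehat K\ne\R^{n+1}$ having interior points. Its \emph{polar set} is
$$K^\ast=\{u\in\Sp^n\colon \ip{u}{x}\geqslant0\text{ for all }x\in K\}.$$
The inner unit normal $\nu$ of $\partial K$ is defined almost everywhere and takes values in $K^\ast$.

\begin{definition}
The \emph{width} of $K$ is the least dihedral angle of an intersection of two hemispheres containing $K$ (see~\cite{La}). In other words, it equals $\pi-\diam K^\ast$. We call $K$ \emph{wide} if its width is at least $\pi/2$.
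\end{definition}

Thus $K$ is wide if and only if $\ip{u}{u'}\geqslant0$ for all $u,u'\in K^\ast$, that is, $K^\ast\subset K$.

\begin{definition}
An \emph{orthant} is a set $O=\{x\in\Sp^n\colon\ip{x}{e_i}\geqslant0,\ 1\leqslant i\leqslant n+1\}$, where $e_1,\dots,e_{n+1}$ is an orthonormal basis.
\end{definition}

We have $V(O)=2^{-n-1}\omega_n$ and $A(O)=(n+1)2^{-n}\omega_{n-1}$. Put
$$c_n=\frac{A(O)}{V(O)}=\frac{2(n+1)\,\omega_{n-1}}{\omega_n}.$$

\begin{theorem}\label{main}
Every wide convex body $K\subset\Sp^n$ satisfies
\begin{equation}\label{maineq}
A(K)\leqslant c_n\,V(K).
\end{equation}
Equality holds if and only if $K$ is an orthant.
\end{theorem}

Near equality forces the normals of $K$ to be close to those of an orthant.

\begin{theorem}\label{stab}
There is an absolute constant $C$ with the following property. If $K\subset\Sp^n$ is wide and $A(K)=(1-\varepsilon)c_nV(K)$, then for some orthonormal basis $e_1,\dots,e_{n+1}$
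$$\frac1{A(K)}\int_{\partial K}\min_i|\nu-e_i|^2\,dA\leqslant C\varepsilon .$$
\end{theorem}

Theorem~\ref{main} is the conical case of an inequality in Gauss space. Let $\gamma$ be the standard Gaussian measure on $\R^m$ and $\varphi_m$ its density. Let $\Psi(t)=\int_t^\infty\varphi_1$, and define
$$
M(t)=\begin{cases}\Psi(t)/\varphi_1(t),& t\geqslant0,\\ \sqrt{\pi/2}+|t|,& t\leqslant0.\end{cases}
$$

\begin{definition}
A closed convex set $D\ne\R^m$ with interior points is \emph{wide} if the inner normals of any two of its supporting half-spaces have a nonnegative scalar product.
\end{definition}

\begin{theorem}\label{gauss}
If $D\subset\R^m$ is wide and $\nu$ is its inner unit normal, then
\begin{equation}\label{gausseq}
\int_{\partial D}M\big(\ip{x}{\nu(x)}\big)\,\varphi_m(x)\,d\mathcal H^{m-1}(x)\leqslant m\,\gamma(D).
\end{equation}
Equality holds if and only if $D=\{x\colon\ip{x}{e_i}\geqslant t_i,\ 1\leqslant i\leqslant m\}$ for an orthonormal basis $e_1,\dots,e_m$ and some $t_1,\dots,t_m\geqslant0$.
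\end{theorem}

For arbitrary convex sets, the largest Gaussian perimeter is of order $m^{1/4}$, by the results of Ball~\cite{Ba2} and Nazarov~\cite{Na}. Inequality~(\ref{gausseq}) is of a different kind, since it bounds the perimeter relative to the measure of the set and is exact for sets of exponentially small measure.

It also gives a comparison in the spirit of Slepian's lemma~\cite{Sl}. The hypothesis is again that the correlations are nonnegative, but the number of random variables is replaced by the rank of their covariance.

\begin{corollary}\label{rank}
Let $U$ be a nonempty set of unit vectors in $\R^m$ with pairwise nonnegative scalar products, let $G$ be a standard Gaussian vector, and let $Y=\inf_{u\in U}\ip{G}{u}$. Then the function
$$t\longmapsto \Prob(Y\geqslant t)\,/\,\Psi(t)^m$$
is nondecreasing on $[0,\infty)$. Consequently, for every $p>0$ the orthant minimizes the mean value
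$$\frac1{V(K)}\int_K\sin^p\dist(x,\partial K)\,dV(x)$$
among wide convex bodies $K\subset\Sp^n$.
\end{corollary}

\section{Proof of the main result}

We will compute the second moment of the Gaussian measure restricted to $D$ by the divergence theorem, and then estimate it from below by a boundary integral. Each normal of $D$ gives a one-dimensional lower bound for the covariance matrix. The main step is to add up these bounds without loss, although there may be infinitely many normals and they need not be orthogonal.

We begin with the one-dimensional facts. Let $h(a)$ and $v(a)$ be the mean and the variance of a standard Gaussian variable conditioned to lie in $[a,\infty)$. Thus $h=\varphi_1/\Psi$. Put
$$\rho(a)=a+\frac1{h(a)} .$$
With $t_+=\max(t,0)$, we have
\begin{equation}\label{Mrho}
M(t)=\rho(t_+)-t .
\end{equation}

\begin{lemma}\label{onedim}
The function $h$ is an increasing bijection of $\R$ onto $(0,\infty)$, and the positive function $W=v\circ h^{-1}$ is convex. Furthermore,
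\begin{equation}\label{Wrho}
\frac{W(\beta)}{\beta}+\beta=\rho\big(h^{-1}(\beta)\big),\qquad \beta>0,
\end{equation}
and $\rho$ is strictly decreasing on $(-\infty,0]$ and strictly increasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\xi$ be the conditioned variable, $y=\xi-a$, and $\ell=\E y=h-a>0$. If $f$ is a polynomial with $f(0)=0$, integration by parts gives $\E\,\xi f(y)=\E f'(y)$. Taking $f=y$, $y^2$ and $y^2(y+a)$, we get
$$\E\,\xi y=1,\qquad \E\,\xi y^2=2\ell,\qquad \E\,\xi^2y^2=2+\E y^2=2+v+\ell^2 .$$
The first identity says that $v=1-h\ell$. The other two say that $\Cov(y,\xi y)=\ell$ and $\Var(\xi y)=1+v+\ell^2$. By the Cauchy--Schwarz inequality, $\ell^2\leqslant v(1+v+\ell^2)$. If $v\leqslant\ell^2$, this implies
\begin{equation}\label{CR}
\ell^2\leqslant v(1+2\ell^2).
\end{equation}
If $v>\ell^2$, then~(\ref{CR}) is obvious.

Differentiation gives $h'=h\ell=1-v>0$ and $\ell'=-v$. Since $h\to0$ as $a\to-\infty$ and $h>a$, the first claim follows. Next,
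$$W'(h(a))=-\frac{(h\ell)'}{h\ell}=\frac v\ell-\ell=\frac1\ell-h-\ell .$$
The derivative of the right side with respect to $a$ is $v/\ell^2-1+2v$, which is nonnegative by~(\ref{CR}). Hence $W$ is convex. Finally, $v/h+h=1/h-\ell+h=\rho$ and $\rho'=1-\ell/h=a/h$.
\end{proof}

Now let $D\subset\R^m$ be wide. Let $X$ be a standard Gaussian vector conditioned to lie in $D$. Denote its mean by $b$ and its covariance matrix, which is positive definite, by $\Sigma$. On $\partial D$ we introduce
$$d\sigma=\frac{\varphi_m}{\gamma(D)}\,d\mathcal H^{m-1},\qquad t(x)=\ip{x}{\nu(x)},\qquad\beta(x)=\ip{b}{\nu(x)} .$$
By convexity, the area of $\partial D$ inside a ball grows at most polynomially with the radius, so $\sigma$ has finite moments of all orders. The divergence theorem, applied to $\varphi_m$ times a constant field and to the field $\varphi_m(x)x$, gives
\begin{equation}\label{div}
b=\int\nu\,d\sigma,\qquad \tr\Sigma+|b|^2=m+\int t\,d\sigma .
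\end{equation}
Write $s(x,x')=\ip{\nu(x)}{\nu(x')}$. Since $D$ is wide, $0\leqslant s\leqslant1$. By~(\ref{div}),
\begin{equation}\label{beta}
\beta(x)=\int s(x,x')\,d\sigma(x'),\qquad |b|^2=\int\beta\,d\sigma .
\end{equation}

\begin{lemma}\label{direction}
At every point $x\in\partial D$ where $\nu=\nu(x)$ is defined,
$$\beta(x)\geqslant h(t(x))\qquad\text{and}\qquad\ip{\Sigma^{1/2}\nu}{\nu}\geqslant\sqrt{W(\beta(x))}.$$
\end{lemma}

\begin{proof}
Translation by a positive multiple of $\nu$ maps every supporting half-space of $D$ into itself, and hence maps $D$ into itself. Also, $D$ lies in the half-space $\ip{\cdot}{\nu}\geqslant t(x)$. Therefore, for $z\in\nu^\perp$, the set $\{r\colon z+r\nu\in D\}$ is either empty or a half-line $[a(z),\infty)$ with $a(z)\geqslant t(x)$.

Let $Z$ be the orthogonal projection of $X$ to $\nu^\perp$. Given $Z$, the variable $\ip{X}{\nu}$ is a standard Gaussian conditioned to lie in $[a(Z),\infty)$. Thus $\beta(x)=\E\,h(a(Z))\geqslant h(t(x))$.

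A variance is at least the expected conditional variance. So for any $w\in\R^m$, by Jensen's inequality and Lemma~\ref{onedim},
$$\ip{\Sigma w}{w}\geqslant\E\Var\big(\ip{X}{w}\,\big|\,Z\big)=\ip{w}{\nu}^2\,\E\,v(a(Z))\geqslant\ip{w}{\nu}^2\,W(\beta(x)).$$
For $w=\Sigma^{-1/2}\nu$ this reads $\ip{\Sigma^{-1/2}\nu}{\nu}\leqslant W(\beta(x))^{-1/2}$. It remains to use the Cauchy--Schwarz inequality in the form $\ip{\Sigma^{1/2}\nu}{\nu}\ip{\Sigma^{-1/2}\nu}{\nu}\geqslant1$.
\end{proof}

We average the second estimate of Lemma~\ref{direction} over the boundary with the positive weight
$$g(x)=\frac{\sqrt{W(\beta(x))}}{\beta(x)} .$$
This weight is essentially bounded. Indeed, $W\leqslant1$. Moreover, if $N=\int\nu\otimes\nu\,d\sigma$, then $\nu$ lies in the range of $N$ almost everywhere, and $\beta\geqslant\ip{N\nu}{\nu}$ by~(\ref{beta}). So $\beta$ is almost everywhere at least the smallest positive eigenvalue of $N$.

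\begin{proposition}\label{key}
For every wide set $D\subset\R^m$,
\begin{equation}\label{keyeq}
m-\int M(t)\,d\sigma\geqslant R_1+R_2,
\end{equation}
where
$$R_1=\int\big[\rho(h^{-1}(\beta))-\rho(t_+)\big]\,d\sigma,\qquad R_2=\iint g(x)g(x')\,s(1-s)\,d\sigma(x)\,d\sigma(x').$$
Both integrands are nonnegative.
\end{proposition}

\begin{proof}
Consider the symmetric matrix $T=\int g\,\nu\otimes\nu\,d\sigma$ and the number $I=\int W(\beta)/\beta\,d\sigma$. By Lemma~\ref{direction},
\begin{equation}\label{mixed}
\tr(\Sigma^{1/2}T)=\int g\,\ip{\Sigma^{1/2}\nu}{\nu}\,d\sigma\geqslant I .
\end{equation}
On the other hand, $\tr T^2=\iint g(x)g(x')s^2\,d\sigma\,d\sigma$. The kernel $s$ is nonnegative, so we may argue as in Schur's test and use~(\ref{beta}):
\begin{equation}\label{schur}
\begin{aligned}
\tr T^2+R_2&=\iint g(x)g(x')\,s\,d\sigma\,d\sigma\\
&\leqslant\iint\frac{g(x)^2+g(x')^2}{2}\,s\,d\sigma\,d\sigma=\int g^2\beta\,d\sigma=I .
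\end{aligned}
\end{equation}
Expanding $\tr(\Sigma^{1/2}-T)^2\geqslant0$ and inserting~(\ref{mixed}) and~(\ref{schur}), we obtain
$$\tr\Sigma\geqslant2I-(I-R_2)=I+R_2 .$$
Now~(\ref{div}), (\ref{beta}) and~(\ref{Wrho}) give
$$m+\int t\,d\sigma\geqslant\int\Big(\frac{W(\beta)}{\beta}+\beta\Big)d\sigma+R_2=\int\rho(h^{-1}(\beta))\,d\sigma+R_2 .$$
In view of~(\ref{Mrho}), this is~(\ref{keyeq}).

By Lemma~\ref{direction} we have $h^{-1}(\beta)\geqslant t$, and by Lemma~\ref{onedim} the minimum of $\rho$ on $[t,\infty)$ is $\rho(t_+)$. So the integrand of $R_1$ is nonnegative. For $R_2$ this is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauss}]
Inequality~(\ref{gausseq}) is contained in Proposition~\ref{key}. Suppose that equality holds, and let $\tau$ be the image of $\sigma$ under $\nu$. Since $R_2=0$, the scalar product of any two points of the support of $\tau$ is $0$ or $1$. Hence the support is an orthonormal system $e_1,\dots,e_k$ with $k\leqslant m$.

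Let $z\notin D$. The points of $\partial D$ lying strictly between $z$ and an interior point of $D$ form a nonempty relatively open set, which has positive $\sigma$-measure. So the normal at one of these points is some $e_i$, and the corresponding supporting half-space does not contain $z$. It follows that $D=\{x\colon\ip{x}{e_i}\geqslant t_i,\ i\leqslant k\}$ for some real numbers $t_i$.

For a set of this form, $\int M(t)\,d\sigma=\sum_{i\leqslant k}M(t_i)h(t_i)$. A term of this sum equals $1$ if $t_i\geqslant0$. It is less than $1$ if $t_i<0$, because then $M(t_i)=\rho(0)-t_i<\rho(t_i)-t_i=1/h(t_i)$. So the sum equals $m$ exactly when $k=m$ and all $t_i\geqslant0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $m=n+1$ and $D=\widehat K$. The inner unit normals of $D$ belong to $K^\ast$, so $D$ is wide. Since $D$ is a cone, $t=0$ on its boundary. In polar coordinates,
\begin{equation}\label{polar}
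\gamma(D)=\frac{V(K)}{\omega_n},\qquad\int_{\partial D}\varphi_m\,d\mathcal H^{n}=\frac{A(K)}{\sqrt{2\pi}\,\omega_{n-1}} .
\end{equation}
As $M(0)=\sqrt{\pi/2}$, inequality~(\ref{gausseq}) turns into~(\ref{maineq}). The only cones among the extremal sets of Theorem~\ref{gauss} are the cones over orthants.
\end{proof}

The remainder terms in Proposition~\ref{key} give stability.

\begin{proof}[Proof of Theorem~\ref{stab}]
We keep $D=\widehat K$ and $m=n+1$. Put $c=h(0)=\sqrt{2/\pi}$, and write $C$ for various absolute constants. We may assume $\varepsilon\leqslant1/2$.

Let $\tau$ be the image of $\sigma$ under $\nu$. It is proportional to the image of the area measure of $\partial K$, and by~(\ref{polar}) its mass is $cm(1-\varepsilon)$. So it suffices to find an orthonormal basis with
\begin{equation}\label{goal}
\int\min_i|u-e_i|^2\,d\tau(u)\leqslant C\varepsilon m .
\end{equation}
We regard $\beta$, $g$ and $s$ as continuous functions of the normals. On the support of $\tau$ we have $\beta\geqslant c$ by Lemma~\ref{direction}. Proposition~\ref{key} gives $R_1+R_2\leqslant\varepsilon m$.

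I. \emph{Most scalar products are close to $0$ or $1$.} Where $\beta>3$, the integrand of $R_1$ is at least $\beta-1/c\geqslant\beta/2$ by~(\ref{Wrho}). Hence $\int_{\{\beta>3\}}\beta\,d\tau\leqslant2\varepsilon m$. Where $c\leqslant\beta\leqslant3$, the weight $g$ is bounded below by a positive absolute constant. Put $d(u)=\int s(1-s)\,d\tau(u')$, where $s=\ip{u}{u'}$. Using~(\ref{beta}) for the pairs in which at least one point has $\beta>3$, we get
\begin{equation}\label{dsmall}
\int d\,d\tau\leqslant2\int_{\{\beta>3\}}\beta\,d\tau+CR_2\leqslant C\varepsilon m .
\end{equation}

II. \emph{The normals form clusters.} Let $\eta>0$ be the minimum of $s(1-s)$ on $[\cos\frac{3\pi}8,\cos\frac\pi{24}]$. Let $E$ be the set of points of the support of $\tau$ at which $\beta\leqslant3$ and $d\leqslant c\eta/4$. By step~I, the complement of $E$ has measure at most $C\varepsilon m$.

Denote by $B(u,r)$ the closed spherical cap with center $u$ and radius $r$. Outside $B(u,\pi/24)$ we have $1-s\geqslant\eta$. So for $u\in E$
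$$c\leqslant\beta(u)\leqslant\tau\big(B(u,\tfrac\pi{24})\big)+\frac{d(u)}\eta,\qquad\text{whence}\qquad\tau\big(B(u,\tfrac\pi{24})\big)\geqslant\frac c2 .$$
If two points $u,u'\in E$ were at a distance between $\pi/12$ and $\pi/3$, the cap $B(u',\pi/24)$ alone would contribute at least $c\eta/2$ to $d(u)$. This is impossible.

Choose a maximal family $u_1,\dots,u_k\in E$ with pairwise distances at least $\pi/3$. By what was just shown, the caps $B_i=B(u_i,\pi/12)$ cover $E$. They have diameter $\pi/6$, their mutual distances are at least $\pi/6$, and
$$c/2\leqslant\tau(B_i)\leqslant\beta(u_i)/\cos\tfrac\pi{12}\leqslant4 .$$

III. \emph{The clusters are almost orthonormal.} Let $z_i\in\R^m$ be the barycenter of $\tau$ restricted to $B_i$, and let $\Gamma$ be the Gram matrix of $z_1,\dots,z_k$. For points in different caps $s\leqslant8s(1-s)$, and for points in the same cap $1-s\leqslant2s(1-s)$. Therefore~(\ref{dsmall}) gives
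\begin{equation}\label{gram}
\sum_{i,j}(\Gamma_{ij}-\delta_{ij})^2\leqslant\sum_{i,j}|\Gamma_{ij}-\delta_{ij}|\leqslant C\varepsilon m .
\end{equation}
If $k>m$, then $\Gamma$ has at least $k-m$ zero eigenvalues, so $k-m\leqslant C\varepsilon m$. After discarding caps of total measure at most $C\varepsilon m$, we may thus assume $k\leqslant m$, and~(\ref{gram}) remains true.

Let $\lambda_1,\dots,\lambda_k$ be the eigenvalues of $\Gamma$. The polar decomposition of the matrix with columns $z_i$ provides orthonormal vectors $e_1,\dots,e_k$ such that
$$\sum_i|z_i-e_i|^2=\sum_i(\sqrt{\lambda_i}-1)^2\leqslant\sum_i(\lambda_i-1)^2\leqslant C\varepsilon m .$$
Complete them to an orthonormal basis. We have
$$\int_{B_i}|u-e_i|^2\,d\tau=\tau(B_i)\big(1-\Gamma_{ii}+|z_i-e_i|^2\big),$$
and the measure outside the retained caps is at most $C\varepsilon m$. Summing over $i$ and using~(\ref{gram}) proves~(\ref{goal}).
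\end{proof}

\begin{proof}[Proof of Corollary~\ref{rank}]
Suppose first that $U$ is finite. Put $f(x)=\min_{u\in U}\ip{x}{u}$ and $D_t=\{f\geqslant t\}$. Large multiples of $\sum_{u\in U}u$ are interior points of $D_t$. The inner normals of $D_t$ are nonnegative combinations of elements of $U$, so $D_t$ is wide. On its facets $\ip{x}{\nu}=t$.

Since $|\nabla f|=1$ almost everywhere, the coarea formula shows that $F(t)=\gamma(D_t)$ is absolutely continuous and that $-F'(t)=\int_{\partial D_t}\varphi_m\,d\mathcal H^{m-1}$ for almost all $t$. For $t\geqslant0$, Theorem~\ref{gauss} gives
$$(\log F)'\geqslant-m\,h=(\log\Psi^m)' .$$
This proves the first claim for finite $U$. In general, take increasing finite subsets whose union is dense in $U$. The corresponding events decrease to $\{Y\geqslant t\}$, and monotonicity passes to the limit.

Now let $U=K^\ast$ and $m=n+1$. On the event $\{Y\geqslant0\}=\{G\in\widehat K\}$ we have $Y=|G|\sin\dist(x,\partial K)$, where $x=G/|G|$. Conditionally on this event, $x$ is uniform in $K$ and independent of $|G|$, and the law of $|G|$ does not depend on $K$. By the first claim,
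$$\Prob(Y\geqslant t\mid Y\geqslant0)\geqslant(2\Psi(t))^m,\qquad t\geqslant0,$$
with equality for an orthant. Integration against $p\,t^{p-1}dt$ finishes the proof.
\end{proof}

\begin{remark}\label{allwidths}
For $0<w\leqslant\pi/2$, let $\Lambda_n(w)$ be the supremum of $A/V$ over convex bodies of width at least $w$. Then
$$\frac{n}{n+1}\cdot\frac{\pi}{2w}\,c_n\leqslant\Lambda_n(w)\leqslant n\sqrt{n+1}\,\cot\frac w2 .$$

For the lower bound, let $\widehat K$ be an orthogonal product of plane angles of size $w$, with one extra half-line if $n$ is even. Its width is $w$. The mass of $\sigma$ is additive under products, and equals $\sqrt{2\pi}/w$ for each angle. Now apply~(\ref{polar}).

The upper bound is what Steinhagen's argument gives. The point $z\ne0$ of the convex hull of $K^\ast$ in $\R^{n+1}$ nearest to the origin is a convex combination $\sum\alpha_iu_i$ of at most $n+1$ points of $K^\ast$. As $\diam K^\ast\leqslant\pi-w$, we have $|\sum\pm\alpha_iu_i|\leqslant|z|\cot\frac w2$ for every choice of signs. Averaging the squares gives $|z|^2\cot^2\frac w2\geqslant\sum\alpha_i^2\geqslant1/(n+1)$. On the other hand, $\int_{\partial K}\nu\,dA=n\int_Kx\,dV$, so $|z|A(K)\leqslant nV(K)$.

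The two bounds differ by a factor bounded independently of $n$ and $w$. At $w=\pi/2$ the upper one exceeds the true value $c_n$ by a factor tending to $\sqrt{\pi/2}$ as $n\to\infty$.
\end{remark}

\section{Dual results}

Following the scheme of~\cite{BD}, we now apply polarity. It turns a lower bound on the width into an upper bound on the diameter, and it turns volume and area into the two lowest quermassintegrals.

For a convex body $K\subset\Sp^n$, let $p_j(K)$ be the probability that a uniformly distributed great sphere of codimension $j$ misses $K$. Thus $1-p_1(K)$ is the normalized mean width of $K$.

\begin{theorem}\label{dual}
If a convex body $K\subset\Sp^n$ has diameter at most $\pi/2$, then
\begin{equation}\label{dualeq}
p_2(K)\leqslant(n+1)\,p_1(K).
\end{equation}
Equality holds if and only if $K$ is an orthant.
\end{theorem}

\begin{proof}
The set $K^\ast$ contains $K$, and $(K^\ast)^\ast=K$. Hence $K^\ast$ is a wide convex body. By the separation theorem, a linear subspace $L$ misses $K$ exactly when $L^\perp$ meets the interior of $K^\ast$.

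A random line meets this interior with probability $2V(K^\ast)/\omega_n$. By Crofton's formula (see~\cite[Section~6.5]{SW}), a random two-dimensional subspace meets it with probability $A(K^\ast)/\omega_{n-1}$. Therefore
$$p_1(K)=\frac{2V(K^\ast)}{\omega_n},\qquad p_2(K)=\frac{A(K^\ast)}{\omega_{n-1}},$$
and~(\ref{dualeq}) is inequality~(\ref{maineq}) for $K^\ast$. The equality case follows because an orthant coincides with its polar set.
\end{proof}

\begin{remark}
If $\partial K$ is smooth with positive principal curvatures, then $\omega_{n-1}p_2(K)=A(K^\ast)$ is the integral of the Gauss--Kronecker curvature of $\partial K$. So~(\ref{dualeq}) bounds the total curvature in terms of the mean width.

On $\Sp^2$ we have $p_1=1-A/2\pi$ and $p_2=1-V/2\pi$. In this case Theorem~\ref{dual} says that a closed convex curve of diameter at most $\pi/2$ enclosing area $V$ has length at most $(4\pi+V)/3$.
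\end{remark}

\end{document}
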